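# A short proof that a closed simply connected analytic Lorentzian manifold has compact conformal group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnick and Pecastaing proved that the conformal group of a closed, simply connected, real-analytic Lorentzian manifold is compact. We give a much shorter proof. If the group is not compact, the conformal curvature defines a null line field on a dense open set. A fourth-derivative estimate shows that the orthogonal hyperplanes are integrable and umbilic. Unique factorization then extends the resulting foliation outside a set of codimension at least three, contradicting a theorem of Haefliger.

## 1. Introduction

**Theorem** (Melnick–Pecastaing [MP]). *If $(M,g)$ is a closed, simply connected, real-analytic Lorentzian manifold, then $\operatorname{Conf}(M,g)$ is compact.*

**Previous work.** D'Ambra [D] proved this for the isometry group, using Gromov's theory of rigid geometric structures [G] and the invariant volume. Zeghib [Z] reproved her theorem by constructing a lightlike foliation and applying Haefliger's theorem [H].

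The conformal group need not preserve a volume or an affine connection. The 42-page paper [MP] overcomes this with the conformal Cartan connection. It classifies holonomy sequences into four types, excludes fixed points, builds foliations from reductions of the Cartan bundle, and extends leaves over closed isotropic orbits. Besides the theorems of Gromov and Haefliger, it relies on the Frances–Melnick linearization theorem [FM1] and on Frances's theorem on causal conformal vector fields [F].

Later work on the Lorentzian Lichnerowicz conjecture, in dimension three [FM2] and in a local form [DFMPZ], develops the same machinery. I know of no other proof of the theorem in all dimensions.

**What is new.** We prove the full theorem without Cartan connections, without [FM1] or [F], and without any analysis of fixed points or closed orbits. No result of [MP] is used. Assuming that the group is not compact, there are four steps.

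1. At a dense set of points, the conformal factor can be made arbitrarily small.
2. Hence a polynomial in the conformal curvature is the fourth power of a null $1$-form $\theta\not\equiv0$.
3. Since $\theta^{\otimes4}$ is smooth on all of $M$, the restriction of $\nabla\theta$ to $\ker\theta$ is bounded. With Step 1, this forces $\ker\theta$ to be integrable and umbilic.
4. The foliation extends analytically outside finitely many curves, and everywhere in dimension three.

Haefliger's theorem then gives a contradiction. The main new arguments are Steps 3 and 4.

**Credit for ideas.** Step 1 adapts D'Ambra's reduction to a maximal abelian subgroup, as does [MP, §2], and adds the classical wandering-set argument. The plan of reading a null direction from the curvature and contradicting Haefliger's theorem comes from [MP], following [Z]. Step 2 uses boost weights and a Bel–Robinson type tensor, both familiar in relativity. Step 3 has a metric analogue in the study of vanishing curvature invariants [BP, CMPP]. Step 4 uses the known interpretation of the shear-free condition as a gauged conformal Killing equation; see [BCK].

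## 2. Conventions and quoted results

Throughout, $(M,g)$ is as in the theorem, with signature $(-,+,\dots,+)$. Since $S^2$ has no Lorentzian metric, $n=\dim M\ge3$. So $\operatorname{Conf}(M,g)$ is a Lie group, and conformal vector fields are analytic. Let $G$ be the identity component, and for $f\in G$ write
$$f^*g=\lambda_f^2\,g,\qquad \lambda_f>0 .$$

As $M$ is simply connected, we can fix an orientation and a smooth vector field $\tau$ with $g(\tau,\tau)=-1$. Elements of $G$ preserve orientation and time orientation. Norms $|\cdot|$ refer to the Riemannian metric
$$|v|^2=g(v,v)+2g(v,\tau)^2 .$$
We count the zero vector as null.

We quote two substantial results. The first is Gromov's theorem [G, §§3.2, 3.5, 3.6], for the rigid structure consisting of $[g]$ and finitely many vector fields.

**Gromov's theorem.** *Let $\mathfrak h$ be a linear space of conformal vector fields on $M$, possibly zero. Let $\Gamma$ be the group of conformal transformations preserving each element of $\mathfrak h$. Then $\Gamma$ and its point stabilizers have finitely many components, and the orbits of its identity component are locally closed.*

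**Haefliger's theorem** ([H]; see also [CL, Ch. VII]). *A real-analytic codimension-one foliation of a manifold, compact or not, has no null-homotopic closed transversal.*

We also use the following classical facts.

- A noncompact connected Lie group contains a closed one-parameter subgroup isomorphic to $\mathbb R$ [I].
- A compact time-oriented Lorentzian manifold contains a closed timelike curve [O, Ch. 14, Lemma 10], which can be taken smooth.
- For $n\ge4$, conformal flatness is equivalent to the vanishing of the Weyl tensor $W_{abcd}$. For $n=3$, it is equivalent to the vanishing of the Cotton–York tensor $C_{ab}$, which is symmetric, trace-free and divergence-free [GHHM]. Replacing $g$ by $\lambda^2g$ multiplies $W$ by $\lambda^2$ and $C$ by $\lambda^{-1}$.
- (Liouville) The conformal vector fields of Minkowski space of dimension $n\ge3$ are
$$x\mapsto a+Ax+2\langle b,x\rangle x-\langle x,x\rangle b,\qquad A\in\mathfrak{co}.$$

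Here $\mathfrak{co}$ is the space of endomorphisms $A$ for which $A+A^*$ is scalar. A vector field $X$ on $M$ is conformal exactly when $\nabla X\in\mathfrak{co}$ at each point.

As noted in [MP], $M$ is not conformally flat. Otherwise its developing map to the universal cover $\mathbb R\times S^{n-1}$ of the Einstein universe would have open and compact image, which is impossible. Thus $W\not\equiv0$ if $n\ge4$, and $C\not\equiv0$ if $n=3$.

**Lemma 1.** *If $A\in\mathfrak{co}$ and the image of $A$ consists of null vectors, then $A=0$.*

*Proof.* In Lorentzian signature such an image has dimension at most $1$. So the scalar endomorphism $A+A^*$ has rank at most $2<n$, and vanishes. A skew-adjoint endomorphism has even rank, so $A=0$. ∎

**From now on we assume, for a contradiction, that $\operatorname{Conf}(M,g)$ is not compact.**

## 3. Step 1: small conformal factors

**Proposition 2.** *The set $P=\{x\in M:\ \inf_{f\in G}\lambda_f(x)=0\}$ is dense.*

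*Proof.* By Gromov's theorem with $\mathfrak h=0$, the group $G$ is not compact. Let $X$ generate a closed one-parameter subgroup isomorphic to $\mathbb R$, and let $f$ be its time-one map. Let $\mathfrak h$ be a maximal abelian algebra of conformal vector fields containing $X$. By maximality, the corresponding group $\Gamma$ has Lie algebra $\mathfrak h$. Let $H$ be its identity component.

Let $U$ be the set of points at which evaluation $\mathfrak h\to T_xM$ has maximal rank $r$. It is open and dense, by analyticity. We claim that $r=\dim\mathfrak h$.

On a small connected open subset of $U$, choose pointwise independent $X_1,\dots,X_r\in\mathfrak h$. There, any $Y\in\mathfrak h$ can be written $Y=\sum u_iX_i$, and $[X_j,Y]=0$ gives $du_i(X_j)=0$. Hence the endomorphism
$$A=\sum du_i\otimes X_i=\nabla Y-\sum u_i\nabla X_i\ \in\mathfrak{co}$$
satisfies $A^2=0$. It is therefore trace-free, so skew-adjoint, and $g(Av,Av)=-g(v,A^2v)=0$. By Lemma 1, $A=0$. The $u_i$ are thus constants, and $Y=\sum u_iX_i$ on all of $M$ by analyticity. This proves the claim.

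For $x\in U$, the stabilizer $\Gamma_x$ is therefore discrete, and so finite by Gromov's theorem. The orbit $Hx$ is locally closed, hence locally compact, so $H/H_x\to Hx$ is a homeomorphism. It follows that $f^kx$ leaves every compact subset of $Hx$ as $k\to\infty$. In particular, $x$ is not in the closure of $\{f^kx:k\ge1\}$.

Consequently $U$ is covered by the countably many Borel sets
$$E=O\setminus\bigcup_{k\ge1}f^{-k}(O),$$
where $O$ runs through a countable base of $M$. For each such $E$, the sets $f^k(E)$ are pairwise disjoint, so
$$\int_E\ \sum_{k\ge1}\lambda_{f^k}^{\,n}\ d\mathrm{vol}_g=\sum_{k\ge1}\mathrm{vol}_g(f^kE)\le\mathrm{vol}_g(M)<\infty .$$
Thus $\lambda_{f^k}\to0$ almost everywhere on $U$. ∎

## 4. Step 2: a null 1-form

Say that a covariant $r$-tensor field $S$, defined on a $G$-invariant open set, has *weight* $w$ if
$$f^*S=\lambda_f^{\,r-w}S\qquad\text{for all } f\in G .$$
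Weights add under tensor products and are unchanged by metric contractions. The tensor $W$ has weight $2$, and $C$ has weight $3$.

A function $\phi$ of weight $w$ satisfies $\phi(x)=\lambda_f(x)^w\phi(fx)$. So Proposition 2 gives:

$(*)$ *A bounded continuous function of positive weight on a $G$-invariant open set is zero.*

There is a version of $(*)$ for tensors. A *null frame* consists of null vectors $e_-,e_+$ with $g(e_-,e_+)=1$, together with an orthonormal basis $e_1,\dots,e_{n-2}$ of their orthogonal complement. Give $e_\pm$ degree $\pm1$, and give the other vectors degree $0$.

**Lemma 3.** *At each $x\in P$ there is a null frame with the following property. For every continuous tensor field $S$ on $M$ of positive weight, $S(e_{i_1},\dots,e_{i_r})=0$ whenever the total degree of the arguments is at most $0$.*

*Proof.* For $f\in G$, the map $L=\lambda_f(x)^{-1}d_xf$ is a linear isometry for $g$. Write
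$$L^{-1}\tau=(\cosh s)\,\tau+(\sinh s)\,\nu,$$
with $s\ge0$ and $\nu$ a unit vector orthogonal to $\tau$. Complete $e_\pm=(\nu\mp\tau)/\sqrt2$ to a null frame. This frame is orthonormal for $|\cdot|$.

From $|Lv|^2=g(v,v)+2g(v,L^{-1}\tau)^2$ we get $|Le_i|=\exp(s\deg e_i)$ for each vector of the frame. If $S$ has weight $w>0$ and the total degree is at most $0$, then
$$|S(e_{i_1},\dots,e_{i_r})|=\lambda_f(x)^w\,|S(Le_{i_1},\dots,Le_{i_r})|\le\lambda_f(x)^w\max_M|S| .$$
Let $\lambda_f(x)\to0$, and pass to a subsequence along which the frames converge. ∎

**Proposition 4.** *There is an analytic $4$-tensor field $T\not\equiv0$ on $M$, of positive weight, which at every point equals $\theta^{\otimes4}$ for some null covector $\theta$. If $n=3$, then also $C(\theta^\sharp,\cdot)=0$.*

*Proof.* The pointwise conditions are closed, so it suffices to check them at $x\in P$. Use the frame of Lemma 3, and put $\alpha=e_-^\flat$.

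*Case $n=3$.* By Lemma 3, there are numbers $a,c$ such that, at $x$,
$$C=c\,\alpha\otimes\alpha+a\,(\alpha\otimes e_1^\flat+e_1^\flat\otimes\alpha).$$
The square of $C$ as an endomorphism is then $C^2=a^2\,\alpha\otimes\alpha$. Put $N=C^2$ if $C^2\not\equiv0$ on $M$, and $N=C$ otherwise. In both cases $N_x$ is a multiple of $\alpha\otimes\alpha$, and $T=N\otimes N$ has the required properties.

*Case $n\ge4$.* Regard $W$ as a self-adjoint endomorphism of $\Lambda^2TM$. Put $N=W^2$ if $W^2\not\equiv0$ on $M$, and $N=W$ otherwise. Then $N\not\equiv0$ is analytic, self-adjoint and of positive weight.

Decompose $\Lambda^2T_xM=\Lambda_{-1}\oplus\Lambda_0\oplus\Lambda_1$ by degree. The metric pairs $\Lambda_j$ with $\Lambda_{-j}$, so Lemma 3 says that $W_x$ strictly lowers degree. We claim that $N_x$ has image in $\Lambda_{-1}=\operatorname{span}(e_-\wedge e_i)$. This is clear if $N=W^2$.

Suppose instead that $W^2\equiv0$. Put
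$$a_i=W(e_+,e_i,e_+,e_-),\qquad b_{ijk}=W(e_+,e_i,e_j,e_k)\qquad(1\le i,j,k\le n-2).$$
Up to sign, these are the coordinates of the $\Lambda_0$-component of $W(e_+\wedge e_i)\in\Lambda_0\oplus\Lambda_{-1}$. This bivector has scalar square zero, because $W^2=0$. Therefore
$$\sum_{j<k}b_{ijk}^2=a_i^2 .\tag{1}$$
Rotate $e_1,\dots,e_{n-2}$ so that $a_i=0$ for $i\ge2$. By (1), $b_{ijk}=0$ for $i\ge2$. Since $W$ is trace-free,
$$a_1=\sum_jW(e_+,e_j,e_1,e_j)=b_{111}=0 .$$
By (1) again, all $b_{ijk}$ vanish. This proves the claim.

Since $N$ is self-adjoint, the claim gives
$$N_x=\sum_{i,j} A_{ij}\,(\alpha\wedge e_i^\flat)\otimes(\alpha\wedge e_j^\flat)$$
for a real matrix $(A_{ij})$. Define $T_{abcd}=N_{apbq}\,N_c{}^p{}_d{}^q$ on $M$. Since $(\alpha\wedge e_i^\flat)_{ap}(\alpha\wedge e_k^\flat)_c{}^p=\delta_{ik}\,\alpha_a\alpha_c$, we obtain
$$T_x=\Big(\sum_{i,j} A_{ij}^2\Big)\,\alpha^{\otimes4}.$$
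Finally $T\not\equiv0$, because the nonempty open set $\{N\ne0\}$ meets $P$. ∎

The set $\Omega=\{T\neq0\}$ is open, dense and $G$-invariant. On $\Omega$, fix the sign of $\theta$ by requiring $\theta(\tau)>0$. For any local future-directed timelike analytic vector field $\xi$,
$$T(\xi,\xi,\xi,\cdot)=\theta(\xi)^3\,\theta,\qquad \theta(\xi)=T(\xi,\xi,\xi,\xi)^{1/4}>0 .\tag{2}$$
So $\theta$ is an analytic $1$-form on $\Omega$. It is bounded and has weight $w>0$, where $4w$ is the weight of $T$. Set
$$V=\theta^\sharp,\qquad \ell=\mathbb RV,\qquad D=\ker\theta=\ell^\perp .$$

## 5. Step 3: the hyperplanes are integrable and umbilic

Define a bilinear form on $D$ by $B(u,v)=(\nabla_u\theta)(v)$.

**Proposition 5.** *At every point of $\Omega$, the form $B$ is a multiple of $g|_D$. In particular $d\theta|_D=0$, so $D$ is integrable.*

*Proof.* We first show that $B$ is bounded. Let $x\in\Omega$ and $u,v\in D_x$. Extend $v$ to a parallel field $v_t$ along the geodesic with initial velocity $u$. Then $\theta(v_t)=tB(u,v)+O(t^2)$, so
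$$T(v_t,v_t,v_t,v_t)=t^4B(u,v)^4+O(t^5).$$
Differentiating four times at $t=0$ gives
$$24\,B(u,v)^4=(\nabla^4T)(u,u,u,u;v,v,v,v).$$
The tensor $\nabla^4T$ is continuous on the compact manifold $M$. So there is a constant $c$, independent of $x$, such that
$$|B(u,v)|\le c\,|u|\,|v| .\tag{3}$$

The metric $g$ induces a positive definite metric on $D/\ell$. Each class in $D/\ell$ has a representative $v$ orthogonal to $\tau$, and for it $|v|^2=g(v,v)$. We apply (3) to these representatives.

Next we compute how $B$ transforms. Let $f\in G$ and $\lambda=\lambda_f$. The Levi-Civita connection of $f^*g=\lambda^2g$ is
$$\nabla_uv+u(\log\lambda)\,v+v(\log\lambda)\,u-g(u,v)\operatorname{grad}\log\lambda .$$
For sections $u,v$ of $D$ we have $B(u,v)=-\theta(\nabla_uv)$. Together with $f^*\theta=\lambda^{1-w}\theta$, this yields
$$f^*B=\lambda^{1-w}\big(B+V(\log\lambda)\,g|_D\big),\qquad df(V)=\lambda^{1+w}\,V\circ f.\tag{4}$$
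Note also that $\lambda^{-1}df$ induces isometries between the fibres of $D/\ell$.

Now we apply $(*)$ twice. Since $V$ is null, $B(u,V)=\frac12\,u\big(g(V,V)\big)=0$ for all $u\in D$. So $B(V,\cdot)$ is a linear form on $D/\ell$. Its norm is bounded, by (3) and the boundedness of $V$. It has weight $2w+1$ by (4). By $(*)$ it vanishes.

Hence $B$ descends to a bilinear form on $D/\ell$. Consider its trace-free part, which includes its skew part. The norm of this part is bounded by (3), and has weight $w+1$ by (4). By $(*)$ it vanishes too. ∎

## 6. Step 4: extending the foliation

Since $\Omega$ is dense, local analytic extensions of the line field $\ell$ agree on overlaps. So there is a largest open set $M_0\supset\Omega$ to which $\ell$ extends analytically. Put $\Sigma=M\setminus M_0$.

Fix $p\in\Sigma$ and analytic coordinates $x^1,\dots,x^n$ centred at $p$. Let $g_0=\langle\,,\rangle$ be the constant metric $g_p$ in these coordinates. The ring $\mathcal O$ of germs of real-analytic functions at $p$ is a unique factorization domain.

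Divide the analytic $1$-form $T(\xi,\xi,\xi,\cdot)$ of (2) by a greatest common divisor of its coefficients in $\mathcal O$. We obtain an analytic $1$-form $\omega$ near $p$ whose coefficients have no common prime factor. The vector field $Z=\omega^\sharp$ is null and spans $\ell$ at points of $\Omega$ near $p$. Since $p\in\Sigma$, we have $Z(p)=0$.

**Lemma 6.** *There is a null vector $b\neq0$ such that $Z=K+O(|x|^3)$, where*
$$K(x)=2\langle b,x\rangle x-\langle x,x\rangle b .$$

*Proof.* On $\Omega$ write $\omega=\phi\,\theta$. For $v\in D$ we have $(\mathcal L_Zg)(v,v)=2\phi B(v,v)$. By Proposition 5, $\mathcal L_Zg$ agrees on $\ker\omega$ with a multiple of $g$. A quadratic form that vanishes on $\ker\omega$ is divisible by $\omega$. So the $n+2$ quadratic forms
$$\mathcal L_Zg,\quad g,\quad \omega\,dx^1,\ \dots,\ \omega\,dx^n$$
are linearly dependent at every point of $\Omega$ near $p$.

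The maximal minors of their coefficient matrix therefore vanish identically, and the forms are dependent over the fraction field of $\mathcal O$. This gives a relation
$$\mu\,\mathcal L_Zg=\rho\,g+\omega\,\eta,\qquad \eta=\sum\eta_i\,dx^i,\tag{5}$$
where $\mu,\rho,\eta_1,\dots,\eta_n\in\mathcal O$ have no common prime factor.

We claim that $\mu$ is a unit. Otherwise some prime $\pi$ divides $\mu$, and $\rho g=-\omega\eta$ over the integral domain $\mathcal O/\pi$. The right side has rank at most $2$, while $\det g$ is a unit and $n\ge3$. So $\pi$ divides $\rho$. Then $\omega\eta=0$ in the polynomial ring over $\mathcal O/\pi$. Since $\omega\neq0$ there, $\pi$ divides every $\eta_i$, a contradiction. We may thus take $\mu=1$.

Let $K$ be the lowest nonzero homogeneous term of the Taylor series of $Z$, of degree $d\ge1$. Then
$$\mathcal L_Zg=\mathcal L_Kg_0+O(|x|^d),\qquad \omega\eta=O(|x|^d).$$
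By (5), $\rho=O(|x|^{d-1})$, and the terms of degree $d-1$ show that $K$ is a conformal vector field of $g_0$. Also $\langle K,K\rangle=0$, since $Z$ is null.

Liouville's theorem gives $d\le2$, and Lemma 1 excludes $d=1$. So $K$ has the stated form for some $b\ne0$. Finally $\langle K,K\rangle=\langle x,x\rangle^2\langle b,b\rangle$, so $b$ is null. ∎

**Proposition 7.** *Near each of its points, $\Sigma$ is contained in an embedded curve.*

*Proof.* Let $Y$ be an analytic vector field near $p$ that is tangent to $\ell$ on $\Omega$. Then $Y^\flat$ is a multiple of $\omega$ over the fraction field of $\mathcal O$. The coefficients of $\omega$ have no common prime factor, so the multiplier lies in $\mathcal O$. By Lemma 6, $Y$ and its first derivatives vanish at $p$.

This holds at every point of $\Sigma$. Apply it to $Y=Z$ at the points of $\Sigma$ near $p$. We find that the Jacobian matrix $Z'(x)$ vanishes at all these points.

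The differential at $p$ of $x\mapsto Z'(x)$ is the linear map $x\mapsto K'(x)$, where
$$K'(x)y=2\langle b,x\rangle y+2\big(\langle b,y\rangle x-\langle x,y\rangle b\big).$$
The skew-adjoint part of $K'(x)$ vanishes only if $x\in\mathbb Rb$. So some $n-1$ entries of $Z'$ have independent differentials at $p$. Near $p$, their common zero set is a curve containing $\Sigma$. ∎

For $n\ge4$, curves have codimension at least three, which is all we need. For $n=3$ we use the identity $\operatorname{div}C=0$.

**Proposition 8.** *If $n=3$, then $\Sigma$ is empty.*

*Proof.* Suppose $p\in\Sigma$, and keep the notation above. We work in the flat metric $g_0$. Put $\beta(x)=\langle b,x\rangle$, so that $K\beta=2\beta^2$ and $\operatorname{div}K=6\beta$.

*Claim: a divergence-free polynomial vector field $J$ that is proportional to $K$ on $\{\beta\ne0\}$ is zero.*

Write $J=uK$ on $\{\beta\neq0\}$. There the polynomial $F=\beta\,\langle b,J\rangle$ equals $2\beta^3u$, and
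$$KF=2\beta^3(Ku+6\beta u)=2\beta^3\operatorname{div}J=0 .$$
Given $x$ with $\beta(x)\ne0$, put $s=\langle x,x\rangle/(2\beta(x))$ and $y=x-sb$. Then $y$ is null, and
$$K(sb+ty)=2t^2\beta(x)\,y .$$
So $F$ is constant on the line $t\mapsto sb+ty$. Thus $F(x)=F(sb)=0$, since $\beta(sb)=0$. Hence $u=0$, which proves the claim.

Let $C_0\neq0$ be the lowest homogeneous term of the Taylor series of $C$ at $p$. Regard it as a polynomial field of endomorphisms. Take lowest-order terms in the identities satisfied by $C$, including $C(Z,\cdot)=0$ from Proposition 4. We find that $C_0$ is self-adjoint, trace-free and divergence-free for $g_0$, and that $C_0K=0$. In particular, $C_0Y$ is divergence-free for every Killing field $Y$ of $g_0$.

At a point where $\beta\neq0$, take a null frame with $e_-=K$. Then $\langle C_0e_1,e_1\rangle=\operatorname{tr}C_0=0$, and so $C_0(K^\perp)\subset\mathbb RK$.

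Choose a unit spacelike vector $e\perp b$, and consider the Killing field $Y=\beta e-\langle e,x\rangle b$. It satisfies $\langle Y,K\rangle=0$ and $\langle Y,Y\rangle=\beta^2$. So $K$ and $Y$ span $K^\perp$ where $\beta\neq0$.

The claim applies to $J=C_0Y$ and gives $C_0Y=0$. Thus, where $\beta\ne0$, the self-adjoint map $C_0$ kills $K^\perp$, and so has image in $\mathbb RK$. The claim now applies to $J=C_0v$ for every constant vector field $v$. Hence $C_0=0$, a contradiction. ∎

## 7. Proof of the theorem

By continuity, the extension of $\ell$ to $M_0$ is null. The analytic hyperplane field $\ell^\perp$ is integrable on the dense set $\Omega$ by Proposition 5, hence on all of $M_0$. It defines an analytic codimension-one foliation of $M_0$. Every timelike curve in $M_0$ is transverse to this foliation, because a timelike vector is never orthogonal to a nonzero null vector.

Take a smooth closed timelike curve in $M$. Since $M$ is simply connected, the curve extends to a smooth map of a $2$-disc into $M$.

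If $n=3$, then $\Sigma$ is empty by Proposition 8. If $n\ge4$, then by Proposition 7 the compact set $\Sigma$ lies in finitely many submanifolds of codimension $n-1\ge3$. In either case, by transversality, an arbitrarily $C^1$-small perturbation of the disc misses $\Sigma$ and has embedded boundary. For a small enough perturbation, the boundary is still timelike.

This boundary is a closed transversal to the foliation and is null-homotopic in $M_0$. That contradicts Haefliger's theorem. Hence $\operatorname{Conf}(M,g)$ is compact. ∎
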